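\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{\bf Least Energy Solutions for Critically Coupled Schr\"odinger
Equations in Higher Dimensions: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Zou proved that the critical system
\[
-\Delta u+\la_1u=\mu_1u^{2p-1}+\beta u^{p-1}v^p,\qquad
-\Delta v+\la_2v=\mu_2v^{2p-1}+\beta v^{p-1}u^p,
\]
with $p=\frac N{N-2}$ and zero boundary values on a smooth bounded domain
$\om\subset\R^N$, has a least energy solution with two nonzero components
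{\it for every $\beta\ne0$}, provided $N\ge5$, $\mu_i>0$ and
$-\la_1(\om)<\la_i<0$. We give a short proof by direct minimization. Once the
Nehari identities are relaxed to inequalities, one semicontinuity lemma settles
both signs of $\beta$. No Palais--Smale sequence, limit system in $\R^N$ or
projection onto the Nehari set is needed.
\end{abstract}

\section{Introduction}

This paper concerns the coupled Schr\"odinger system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u+\la_1u=\mu_1u^{2p-1}+\beta u^{p-1}v^p & \text{in }\om,\\
-\Delta v+\la_2v=\mu_2v^{2p-1}+\beta v^{p-1}u^p & \text{in }\om,\\
u,v\ge0\ \text{in }\om,\qquad u=v=0\ \text{on }\partial\om,
\end{cases}
\end{equation}
on a smooth bounded domain $\om\subset\R^N$. Systems of this form describe
standing waves in nonlinear optics and in Bose--Einstein condensates. With
$\la_1(\om)$ denoting the first Dirichlet eigenvalue of $-\Delta$, our standing
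assumptions are
\begin{equation}\label{hyp}
N\ge5,\quad p=\frac N{N-2}\in(1,2),\quad \mu_1,\mu_2>0,\quad
-\la_1(\om)<\la_1\le\la_2<0.
\end{equation}
Thus $2p$ is the critical Sobolev exponent, and for $\beta=0$ the system splits
into two Brezis--Nirenberg problems \cite{BN}.

On $H:=H^1_0(\om)\times H^1_0(\om)$ put
\[
Q(u,v):=Q_1(u)+Q_2(v),\qquad Q_i(w):=\int_\om(|\nabla w|^2+\la_iw^2).
\]
By \eqref{hyp}, $Q^{1/2}$ is an equivalent Hilbert norm on $H$. The solutions of
\eqref{sys} are the nonnegative critical points of
\[
E(u,v):=\frac12Q(u,v)-\frac1{2p}\int_\om F_\beta(u,v),\qquad
F_\beta(s,t):=\mu_1|s|^{2p}+2\beta|st|^p+\mu_2|t|^{2p}.
\]
A solution is {\it nontrivial} if neither component vanishes identically. It is a
{\it least energy solution} if it minimizes $E$ among nontrivial solutions.
Consider the $C^1$ functionals
\begin{align*}
G_1(u,v)&:=E'(u,v)(u,0)=Q_1(u)-\mu_1\int_\om|u|^{2p}-\beta\int_\om|uv|^p,\\
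G_2(u,v)&:=E'(u,v)(0,v)=Q_2(v)-\mu_2\int_\om|v|^{2p}-\beta\int_\om|uv|^p,
\end{align*}
and note that
\begin{equation}\label{EQ}
E=\frac1NQ+\frac1{2p}(G_1+G_2).
\end{equation}
All nontrivial solutions lie in the Nehari set
\[
\cM:=\{(u,v)\in H:\ u\ne0,\ v\ne0,\ G_1(u,v)=G_2(u,v)=0\}.
\]
Let $B:=\inf_\cM E$. After treating $N=4$ in \cite{CZ4}, Chen and Zou obtained
the following result \cite[Theorem 1.3]{CZ}. Our purpose is to give a simpler
proof of it.

\begin{theorem}\label{main}
Assume \eqref{hyp}. For every $\beta\ne0$, system \eqref{sys} has a least energy
solution $(u,v)\in C^2(\overline\om)\times C^2(\overline\om)$ with $E(u,v)=B$.
It is positive in the sense that $u,v\ge0$, $u\not\equiv0$, $v\not\equiv0$ and
$u+v>0$ in $\om$. If $\beta>0$, then $u>0$ and $v>0$ in $\om$.
\end{theorem}

\begin{remark}
The proof in \cite{CZ} first analyzes a limit system in $\R^N$. It then produces
Palais--Smale sequences, by Ekeland's principle for $\beta<0$ and by the mountain
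pass theorem for $\beta>0$, and examines their weak limits case by case. For
$\beta<0$, Clapp and Szulkin \cite{CS} gave a simpler framework. They establish
uniqueness and continuity of the projection onto $\cM$, pass to a $C^1$
functional on an open subset of a product of spheres, and apply Ekeland's
principle there. Tavares, You and Zou \cite{TYZ} treat both signs, again with
Palais--Smale sequences and limit systems. The last two papers allow any number
of components.
\end{remark}

We avoid these constructions as follows. For $\beta<0$ we minimize $Q$ under the
{\it inequalities} $G_1\le0$, $G_2\le0$. Each component then costs at least its
scalar ground state energy. The usual upper bound for the total energy therefore
puts {\it each component separately} below its own Sobolev threshold. Below that
threshold the scalar part of $G_i$ is weakly lower semicontinuous, while the
coupling term has the right sign for Fatou's lemma. Hence the weak limit of an
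arbitrary minimizing sequence is already a minimizer. For $\beta>0$ the same
semicontinuity lemma applies to the single inequality $G_1+G_2\le0$.

\begin{remark}
The simplification lies in the argument just described, and its ingredients have
earlier sources. Lemma \ref{lsc} adapts Lieb's argument in \cite[Lemma 1.2]{BN}.
Direct minimization is used for subcritical systems in \cite{So}, and Nehari
inequalities occur, for instance, in the segregated limit problem of \cite{TYZ}.
The energy bound in Lemma \ref{level}, its test pair and the Lagrange multiplier
computation come from \cite{CZ}, although the bound is much easier to verify for
inequalities. For $\beta>0$, maximizing $F_\beta$ on the unit circle is a known
device \cite{MS,TYZ}. So is the use of $p<2$ to exclude a zero component
\cite{CZ,OT}.
\end{remark}

The word ``positive'' needs care when $\beta<0$. In \cite{CZ} the maximum
principle is invoked to conclude that $u>0$ and $v>0$ in this case too. It does
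not apply, because the absorption term $|\beta|v^pu^{p-1}$ is sublinear in $u$.
This was pointed out by Tavares, Verzini and Yu \cite{TVY}, who showed that
strong competition creates dead cores; see also \cite{GZ}. In \cite{CS},
positive means that the components are nonnegative and nonzero. To confirm that
Theorem \ref{main} cannot hold with $u,v>0$ for all $\beta\neq0$, we include a
self-contained proof of the following form of the dead core phenomenon. It plays
no role in the proof of Theorem \ref{main}.

\begin{theorem}\label{dead}
Assume \eqref{hyp}. There is $\beta_*<0$ such that, for $\beta\le\beta_*$, no
solution of \eqref{sys} satisfies both $u>0$ and $v>0$ throughout $\om$.
\end{theorem}

Theorem \ref{main} is proved in Section 2 and Theorem \ref{dead} in Section 3.
We write $|\cdot|_q$ for the $L^q(\om)$ norm and
$\|(u,v)\|^2:=|\nabla u|_2^2+|\nabla v|_2^2$. The letters $c,C$ stand for
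positive constants. We denote by $S$ the best constant in
$S|w|_{2p}^2\le|\nabla w|_2^2$, and for $\mu>0$ we set
\[
\sigma(\mu):=\mu^{-\frac{N-2}2}S^{\frac N2},\qquad\text{so that}\qquad
\mu S^{-p}=\sigma(\mu)^{1-p}.
\]

\section{Proof of Theorem \ref{main}}

Besides standard elliptic theory, we use three classical facts.

\begin{itemize}
\item[(a)] {\it The scalar problem} \cite[Lemmas 1.1, 1.2 and Theorem 1.1]{BN}.
The infimum of $Q_i(w)/|w|_{2p}^2$ over $H^1_0(\om)\setminus\{0\}$ lies in
$(0,S)$ and is attained by a bounded positive function. Equivalently, by scaling,
\[
m_i:=\inf\{Q_i(w):\ w\ne0,\ Q_i(w)\le\mu_i|w|_{2p}^{2p}\}
\]
satisfies $0<m_i<\sigma(\mu_i)$, and there is a bounded positive
$\omega_i\in H^1_0(\om)$ with $Q_i(\omega_i)=\mu_i|\omega_i|_{2p}^{2p}=m_i$.

\item[(b)] {\it Truncated bubbles} \cite[proof of Lemma 1.1]{BN}. After a
translation, $0\in\om$. Fix $\psi\in C_0^\infty(\om)$ with $0\le\psi\le1$ and
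$\psi=1$ near $0$, and let
$\phi_\e(x):=\psi(x)\big(\frac{\e}{\e^2+|x|^2}\big)^{(N-2)/2}$. As $\e\to0$,
$|\phi_\e|_{2p}$ has a positive limit. Since $N\ge5$ and $\la_i<0$, we have
$Q_i(\phi_\e)/|\phi_\e|_{2p}^2\le S-c\e^2$ for small $\e$.

\item[(c)] {\it The Brezis--Lieb lemma} \cite[Theorem 2]{BL}. Let
$F\in C^1(\R^2)$ be positively homogeneous of degree $2p$. If $z_n$ is bounded
in $L^{2p}(\om,\R^2)$ and $z_n\to z$ a.e., then
\[
\int_\om F(z_n)=\int_\om F(z)+\int_\om F(z_n-z)+o(1).
\]
The hypothesis required in \cite{BL} is that
$|F(\xi+\eta)-F(\xi)|\le\delta|\xi|^{2p}+C_\delta|\eta|^{2p}$ for each
$\delta>0$. It follows from $|\nabla F(\xi)|\le C|\xi|^{2p-1}$ and Young's
inequality.
\end{itemize}

\begin{lemma}\label{lsc}
Let $F$ be as in {\rm(c)}, with $F(\xi)\le\mu|\xi|^{2p}$ for some $\mu>0$, and
put $\Phi(z):=Q(z)-\int_\om F(z)$. Suppose that $z_n\to z$ weakly in $H$ and
a.e., and that
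\[
z_n\ne0,\qquad \Phi(z_n)\le0,\qquad \limsup_{n\to\infty}Q(z_n)<\sigma(\mu).
\]
Then $z\ne0$ and $\Phi(z)\le\liminf_{n\to\infty}\Phi(z_n)$.
\end{lemma}

\begin{proof}
For $w=(w_1,w_2)\in H$, the Minkowski and Sobolev inequalities give
\begin{equation}\label{sob}
\int_\om F(w)\le\mu\big(|w_1|_{2p}^2+|w_2|_{2p}^2\big)^p
\le\Big(\frac{\|w\|^2}{\sigma(\mu)}\Big)^{p-1}\|w\|^2.
\end{equation}
Since $z_n\to z$ strongly in $L^2$, we have $Q(z_n)=Q(z)+\|z_n-z\|^2+o(1)$. In
particular $\limsup\|z_n-z\|^2<\sigma(\mu)$. By (c) and \eqref{sob} with
$w=z_n-z$, there is $\delta>0$ such that
\[
0\ge\Phi(z_n)\ge\Phi(z)+\delta\|z_n-z\|^2+o(1).
\]
This proves the asserted inequality. If $z=0$, it also gives $\|z_n\|\to0$. That
is impossible, because $\Phi(z_n)\le0$ and \eqref{sob} imply
$0<c\|z_n\|^2\le Q(z_n)\le C\|z_n\|^{2p}$.
\end{proof}

We begin with $\beta<0$. Define
\[
\cK:=\{(u,v)\in H:\ u\ne0,\ v\ne0,\ G_1(u,v)\le0,\ G_2(u,v)\le0\},\qquad
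m:=\inf_\cK Q.
\]

\begin{lemma}\label{level}
If $\beta<0$, then $\cK\neq\emptyset$ and
$m<\min\{m_1+\sigma(\mu_2),\ m_2+\sigma(\mu_1)\}$.
\end{lemma}

\begin{proof}
Let $v_\e:=s_\e\phi_\e$, where $s_\e>0$ is determined by
$Q_2(v_\e)=\mu_2|v_\e|_{2p}^{2p}$. By (a) and (b), for small $\e$ the factor
$s_\e$ is bounded and
\[
m_2\le Q_2(v_\e)
=\mu_2^{-\frac{N-2}2}\Big(\frac{Q_2(\phi_\e)}{|\phi_\e|_{2p}^2}\Big)^{N/2}
\le\sigma(\mu_2)-c\e^2.
\]
Since $\omega_1$ is bounded and $N\ge5$,
\[
d_\e:=|\beta|\int_\om\omega_1^pv_\e^p
\le C\int_\om\Big(\frac\e{\e^2+|x|^2}\Big)^{N/2}
\le C\e^{N/2}|\ln\e|=o(\e^2).
\]
Define $t\ge1$ by $1-t^{2-2p}=d_\e/\min\{m_1,m_2\}$, so that $t=1+o(\e^2)$. Then
\begin{align*}
G_1(t\omega_1,tv_\e)&=t^{2p}\big[d_\e-(1-t^{2-2p})\,m_1\big]\le0,\\
G_2(t\omega_1,tv_\e)&=t^{2p}\big[d_\e-(1-t^{2-2p})\,Q_2(v_\e)\big]\le0.
\end{align*}
Hence $(t\omega_1,tv_\e)\in\cK$, and for small $\e$
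\[
m\le(1+o(\e^2))\big(m_1+\sigma(\mu_2)-c\e^2\big)<m_1+\sigma(\mu_2).
\]
The other bound follows by exchanging the components.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} for the case $\beta<0$]
{\it Step 1. The infimum $m$ is attained.} Take a minimizing sequence
$(u_n,v_n)\in\cK$. Passing to absolute values and to a subsequence, we may assume
that it converges weakly in $H$ and a.e.\ to a pair $(u,v)$ with $u,v\ge0$.
Since $\beta<0$, the constraints imply
\[
Q_1(u_n)\le\mu_1|u_n|_{2p}^{2p},\qquad Q_2(v_n)\le\mu_2|v_n|_{2p}^{2p}.
\]
Thus $Q_2(v_n)\ge m_2$, and Lemma \ref{level} gives
\[
\limsup_{n\to\infty}Q_1(u_n)\le m-m_2<\sigma(\mu_1).
\]
Apply Lemma \ref{lsc} with $z_n=(u_n,0)$, $F(s,t)=\mu_1|s|^{2p}$ and
$\mu=\mu_1$. It shows that $u\ne0$ and
\[
Q_1(u)-\mu_1|u|_{2p}^{2p}
\le\liminf_{n\to\infty}\big(Q_1(u_n)-\mu_1|u_n|_{2p}^{2p}\big).
\]
Adding Fatou's inequality
$|\beta|\int_\om u^pv^p\le\liminf|\beta|\int_\om u_n^pv_n^p$, we obtain
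$G_1(u,v)\le0$. In the same way, $v\ne0$ and $G_2(u,v)\le0$. Therefore
$(u,v)\in\cK$, and $Q(u,v)=m$ by weak lower semicontinuity of $Q$.

\smallskip
{\it Step 2. The minimizer lies in $\cM$.} Suppose that $G_1(u,v)<0$. For $t<1$
close to $1$ we still have $G_1(tu,v)<0$. Also $G_2(tu,v)\le G_2(u,v)\le0$,
because $\beta<0$. Then $(tu,v)\in\cK$ and $Q(tu,v)<m$, which is absurd. So
$G_1(u,v)=0$, and likewise $G_2(u,v)=0$. Since $\cM\subset\cK$, \eqref{EQ}
gives $E(u,v)=m/N=B$.

\smallskip
{\it Step 3. The minimizer solves \eqref{sys}.} Put
$d:=|\beta|\int_\om u^pv^p$. By Step 2, the values of $G_1'(u,v)$ and
$G_2'(u,v)$ on $(u,0)$ and $(0,v)$ form the matrix
\[
\begin{pmatrix}
-(2p-2)Q_1(u)-pd & pd\\
pd & -(2p-2)Q_2(v)-pd
\end{pmatrix},
\]
whose determinant is positive. The two differentials are thus independent, and
the Lagrange multiplier rule on $\cM$ gives
$E'(u,v)=L_1G_1'(u,v)+L_2G_2'(u,v)$. The left side vanishes on $(u,0)$ and
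$(0,v)$, so the invertibility of the matrix forces $L_1=L_2=0$.

\smallskip
{\it Step 4. Regularity and positivity.} This step applies to any nontrivial
solution and any $\beta$. Adding the equations, we see that $w:=u+v$ satisfies
$-\Delta w=a(x)w$ with $|a|\le C(1+w^{2p-2})\in L^{N/2}(\om)$. By the
Brezis--Kato theorem \cite{BK}, $w\in L^q(\om)$ for all $q<\infty$. The $L^q$
and Schauder estimates then give $u,v\in C^2(\overline\om)$. In particular $a$ is
bounded, and the strong maximum principle yields $w>0$ in $\om$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} for the case $\beta>0$]
Put $G(z):=G_1(z)+G_2(z)=Q(z)-\int_\om F_\beta(z)$ and
\[
\cK':=\{z\in H\setminus\{0\}:\ G(z)\le0\},\qquad m':=\inf_{\cK'}Q.
\]

{\it Step 1. The infimum $m'$ is attained.} Let $\mu$ be the maximum of
$F_\beta$ on the unit circle, attained at $\xi_0$. By (a), the function
$w:=(\mu_2/\mu)^{(N-2)/4}\omega_2$ satisfies
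$Q_2(w)=\mu|w|_{2p}^{2p}<\sigma(\mu)$. Since $\la_1\le\la_2$,
\[
Q(w\xi_0)\le Q_2(w)=\int_\om F_\beta(w\xi_0).
\]
Hence $w\xi_0\in\cK'$ and $m'<\sigma(\mu)$. Take a minimizing sequence with
nonnegative components, converging weakly and a.e.\ to $z=(u,v)$. Lemma
\ref{lsc} with $F=F_\beta$ gives $z\in\cK'$, and so $Q(z)=m'$. Moreover,
{\it $G$ vanishes at every minimizer}, since otherwise multiplication by some
$t<1$ would lower $Q$ within $\cK'$.

\smallskip
{\it Step 2. Both components are nonzero.} Suppose that $v=0$, so that
$Q_1(u)=\mu_1|u|_{2p}^{2p}=m'$. Let $k:=Q_2(u)/Q_1(u)$ and
$z_\tau:=(\sqrt{1-k\tau^2}\,u,\ \tau u)$. Then $Q(z_\tau)=m'$ and, because
$1<p<2$,
\[
G(z_\tau)=-\big(2\beta\tau^p+O(\tau^2)\big)|u|_{2p}^{2p}<0
\qquad\text{for small }\tau>0.
\]
So $z_\tau$ is a minimizer at which $G\neq0$, contrary to Step 1. The case $u=0$
is excluded in the same way.

\smallskip
{\it Step 3. The minimizer solves \eqref{sys}.} By \eqref{EQ}, $z$ minimizes $E$
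on $\{G=0\}\setminus\{0\}$. As $G'(z)z=(2-2p)Q(z)\ne0$, we have $E'(z)=LG'(z)$
for some $L\in\R$, and $E'(z)z=G(z)=0$ gives $L=0$. Thus $z$ is a nontrivial
solution. Since $z\in\cM\subset\cK'$, we get $E(z)=m'/N=B$. Regularity follows
from Step 4 above. Finally, $u$ and $v$ are superharmonic because
$\la_i<0<\beta$, so both are positive in $\om$.
\end{proof}

\section{Proof of Theorem \ref{dead}}

Let $\beta<0$ and let $(u,v)$ be a nontrivial solution of \eqref{sys}. As shown
above, $u,v\in C^2(\overline\om)$. The order of $\la_1,\la_2$ is not used here,
so we may assume that
\[
M:=\max\{|u|_\infty,|v|_\infty\}=u(x_0),\qquad x_0\in\om.
\]
We show that $v(x_0)=0$ when $|\beta|$ is large. The constants below depend
neither on $\beta$ nor on the solution.

From $G_1(u,v)=0$ we get $\la_1(\om)+\la_1\le\mu_1M^{2p-2}$, that is,
$M^{2-2p}\le C$. Extend $u,v$ by zero and set
$(U,V)(y):=M^{-1}(u,v)(x_0+M^{1-p}y)$. Then $0\le U,V\le1$ and $U(0)=1$. The
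outer normal derivatives of $u,v$ are nonpositive, so the extension only adds
nonnegative measures to their Laplacians. Hence, as distributions on $\R^N$,
\begin{equation}\label{sub}
\Delta U\ge-C,\qquad \Delta V\ge|\beta|U^pV^{p-1}-CV.
\end{equation}

Put $h(\rho):=\max_{|y|\le\rho}V(y)$. Fix $0<r\le1$ and write
$\langle f\rangle$ for the mean of $f$ over the ball $\{|y|<2r\}$. If
$\Delta W\ge-K$, then $W+\frac K{2N}|\cdot-y_0|^2$ is subharmonic. Apply the
resulting mean value inequality to $U$ on $\{|y|<2r\}$, and to $V$ on the balls
of radius $r$ with center $|y_0|\le r$. This gives
\[
\langle1-U\rangle\le Cr^2,\qquad h(r)\le2^N\langle V\rangle+Cr^2h(4r).
\]
Next take a cutoff $0\le\eta\le1$ supported in $\{|y|<4r\}$, with $\eta=1$ on
$\{|y|<2r\}$ and $|\Delta\eta|\le Cr^{-2}$. Testing the second inequality of
\eqref{sub} with $\eta$ yields
\[
|\beta|\,\langle U^pV^{p-1}\rangle\le Cr^{-2}h(4r).
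\]
Since $1<p<2$, on $\{|y|<2r\}$ we also have
\[
V=(1-U^p)V+U^pV\le p\,h(4r)(1-U)+h(4r)^{2-p}\,U^pV^{p-1}.
\]
Together these estimates give a constant $C_0$ such that
\begin{equation}\label{iter}
h(r)\le C_0\Big(r^2+\frac{h(4r)^{2-p}}{|\beta|\,r^2}\Big)h(4r),
\qquad 0<r\le1.
\end{equation}

Let $\theta:=16^{-1/(2-p)}<1$. Choose $r_0\in(0,1]$ with
$C_0r_0^2\le\theta/2$, and set $\beta_*:=-2C_0/(\theta r_0^2)$ and
$r_k:=4^{-k}r_0$. For $\beta\le\beta_*$ we claim that $h(4r_k)\le\theta^k$ for
all $k\ge0$. This is clear for $k=0$. If it holds for $k$, then
$h(4r_k)^{2-p}r_k^{-2}\le r_0^{-2}$, and \eqref{iter} gives
\[
h(4r_{k+1})=h(r_k)\le\Big(\frac\theta2+\frac\theta2\Big)\theta^k=\theta^{k+1}.
\]
Letting $k\to\infty$ we obtain $V(0)=0$, that is, $v(x_0)=0$.\hfill$\square$

\end{document}
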